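\documentclass{amsart}

\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\mm}{\mathfrak{m}}
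\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Relations between single-valued periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ideal of motivic relations between single-valued periods, which answers a question of Brown and Dupont. It is generated by a symmetry relation and a trace formula. We show that Riemann's bilinear relations determine single-valued integration up to conjugation by the motivic Galois group. Assuming the period conjecture, they imply every algebraic identity between single-valued periods. Two forms of the corresponding transcendence statement are proved unconditionally. For families, we give generators for all algebraic relations between single-valued period functions, together with an Ax--Schanuel inequality. For numbers, we prove the single-valued version of Andr\'e's period conjecture, for all real and complex varieties, relative to one fixed countable field.
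\end{abstract}

\maketitle

\section{Introduction}

Riemann's bilinear relations say that the integrals
\begin{equation}\label{eq:intro}
\int_{X(\CC)}\nu\wedge\overline{\omega}
\end{equation}
of holomorphic forms on a curve $X$ define, up to a factor $i$, a positive Hermitian form. In the theory of Brown and Dupont \cite{BD}, such integrals are the first examples of \emph{single-valued periods}. These are the matrix entries of complex conjugation acting on algebraic de Rham cohomology. They include regulators, Petersson norms and the coefficients of closed string amplitudes in genus zero \cite{BD2}. Archimedean heights on curves are quotients of them.

Single-valued periods obey analogues of the usual rules of integration. They also obey further relations: for instance, the single-valued version of $2\pi i$ is $-1$. Brown and Dupont ask for a description of all these further relations \cite[\S2.9]{BD}. This paper gives one, and shows that symmetry and positivity account for it.

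\subsection{Framework}\label{par:framework}
Let $\mathcal{H}$ be the category of Betti and de Rham realisations over $\QQ$ of \cite[\S2.1]{BD}. Let $\M$ be either Nori's category of mixed motives over $\QQ$ \cite{HMS}, or the Tannakian subcategory of $\mathcal{H}$ generated by the relative cohomology groups of varieties. A variety over a number field is regarded as a variety over $\QQ$, so all its complex embeddings are treated together.

An object $M$ of $\M$ has a comparison isomorphism $c:M_{\dR}\otimes\CC\to M_{\B}\otimes\CC$ and a real Frobenius $F_\infty$ acting on $M_\B$. The single-valued involution is
$$\s=c^{-1}F_\infty\, c\ .$$
Write $\langle M\rangle$ for the Tannakian subcategory generated by $M$. Let $G(M)$ and $G^\B(M)$ be its de Rham and Betti Galois groups, and $T(M)$ its torsor of tensor isomorphisms from the de Rham to the Betti fiber functor. Denote the limits over all $M$ by $G_\M$ and $T_\M$.

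The ring $\Or(G_\M)$ of de Rham periods is spanned by the functions
$$[M,f,\omega]:\ g\mapsto f(g\omega)\ ,\qquad f\in M_\dR^\vee\ ,\ \omega\in M_\dR\ .$$
A point of $G_\M(\RR)$ is a rule which assigns real numbers to these symbols and is bilinear, functorial and multiplicative. In other words, it respects change of variables and the theorems of Stokes and Fubini. Single-valued integration is the point $\s\in G_\M(\RR)$.

The morphism $p\mapsto p^{-1}F_\infty p$ from $T_\M$ to $G_\M$ induces a homomorphism
$$\s^\mm:\Or(G_\M)\longrightarrow\Or(T_\M)$$
to the ring of motivic periods. Its kernel $I_\M$ is the ideal of \emph{motivic relations} between single-valued periods. Put $I(M)=I_\M\cap\Or(G(M))$, and let $S(M)\subset G(M)$ be its zero scheme.

\subsection{Generators for the relations}
For an object $N$, let $\tau_N=\sum_i[N,e_i^\vee,e_i]$, where $(e_i)$ is a basis of $N_\dR$. This is the character of $N$.

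\begin{theorem}\label{thm:generators}
The ideal $I_\M$ is generated by the elements
\begin{align}
&[N,f,\omega]-[N^\vee,\omega,f] &&\text{for all } N,f,\omega\ , \tag{S}\\
&\tau_N-\tr(F_\infty\,|\,N_\B) &&\text{for } N \text{ simple.}\tag{L}
\end{align}
The ideal $I(M)$ is generated by those with $N$ in $\langle M\rangle$. The scheme $S(M)$ is smooth, of dimension $\dim\g^-$, where $\g^-$ is the $(-1)$-eigenspace of $F_\infty$ in the Lie algebra of $G^\B(M)$.
\end{theorem}

For logarithmic forms of top degree defined over $\QQ$, relation (S) expresses the symmetry of \eqref{eq:intro} in $\nu$ and $\omega$. Relation (L) is a Lefschetz formula. Its alternating sum over the cohomology of a smooth projective variety $X$ computes the Euler characteristic of $X(\RR)$, just as the Frobenius at a prime $p$ counts points modulo $p$.

\begin{example}
Let $a>1$ be rational and $M=H^1(\GG_m,\{1,a\})$. The group $G(M)$ consists of the matrices $\left(\begin{smallmatrix}1&u\\0&v\end{smallmatrix}\right)$. Relation (S) amounts to $v^2=1$ and $u(1+v)=0$, and (L) to $v=-1$. The coordinate $u$ remains free. Its value at $\s$ is $\log a^2$.
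\end{example}

Brown described the single-valued motivic periods of mixed Tate motives over $\ZZ$ in \cite{BrownSV}. Fonseca wrote down the relations imposed by a polarisation for objects of Hodge type $\{(n,0),(0,n)\}$ \cite[\S3]{Fonseca}. A homogeneous space analogous to $S(M)$ governs Andr\'e's $p$-adic periods in the work of Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}.

\subsection{Riemann's relations}
Relation (L) refers to Betti cohomology and to the decomposition of motives into simple pieces. Both can be avoided by using positivity.

Let $P$ be the primitive cohomology in degree $r$ of a smooth projective variety with an ample class. Let $Q:P\otimes P\to\QQ(-r)$ be its polarisation, viewed as a bilinear form on $P_\dR\otimes\RR$. For $g\in G_\M(\RR)$ consider the following conditions, in which $F$ is the Hodge filtration:
\begin{equation}\label{eq:HR}
\begin{gathered}
P_\dR\otimes\RR=F^p\oplus gF^{r-p+1}\quad\text{for all } p\ ,\\
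(-1)^p\,Q(x,gx)>0\quad\text{for all nonzero } x\in F^p\cap gF^{r-p}\ .
\end{gathered}
\end{equation}
For $g=\s$ these are the Hodge decomposition and the Hodge--Riemann inequalities. We normalise the sign of $Q$ so that they hold.

\begin{definition}
A \emph{Riemann point} is a point $g\in G_\M(\RR)$ such that $g^2=1$, $g$ acts by $-1$ on $\QQ(-1)$, and \eqref{eq:HR} holds for all $P$.
\end{definition}

This definition involves only algebraic de Rham cohomology. Let $S^\circ(M)$ be the connected component of the $\QQ$-scheme $S(M)$ which contains $\s$. It equals $S(M)$ when $T(M)$ is connected, which is expected to hold always.

\begin{theorem}\label{thm:riemann}
Let $M$ be an object of $\M$, pure or mixed.
\begin{enumerate}
\item The image of every Riemann point in the Lie group $G(M)(\RR)$ is conjugate to $\s$ under the identity component of that group.
\item An element of $\Or(G(M))$ vanishes at all Riemann points if and only if it vanishes on $S^\circ(M)$.
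\end{enumerate}
\end{theorem}

We say that $M$ \emph{satisfies the period conjecture} if its periods generate a field of transcendence degree $\dim G(M)$ \cite{Andre}.

\begin{corollary}\label{cor:numbers}
Suppose that $M$ satisfies the period conjecture. Then its single-valued periods have transcendence degree $\dim\g^-$. A polynomial identity over $\QQ$ holds between them if and only if it holds at every Riemann point.
\end{corollary}

We do not prove the period conjecture over $\QQ$, so this corollary is conditional. Far-reaching results on that conjecture were announced in December 2026 \cite{OpenAI}; see \cite[\S\S3--4]{Xiang} for some of the statements. None of our proofs uses them.

\subsection{Families and numbers}
Consider a family of varieties over a smooth real base $Y$ (precise definitions are in \S\ref{par:families}). The single-valued periods of the fibers are real analytic functions on $Y(\RR)$. At a real point $y$, the involution $\s(y)$ acts on the Lie algebra $\h$ of the algebraic monodromy group. Let $\h^-$ be the $(-1)$-eigenspace. Families over a complex base are included by restriction of scalars.

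\begin{theorem}\label{thm:families}
Let $\Omega$ be a connected component of $Y(\RR)$.
\begin{enumerate}
\item On $\Omega$, the ideal of algebraic relations between the entries of $\s$ is generated by $\s^2=1$, the compatibility of $\s$ with flat subbundles of tensor powers, and the constancy of traces against flat endomorphisms. These entries have transcendence degree $\dim\h^-$ over $\CC(Y)$.
\item If $W\subset\Omega$ is a connected real analytic submanifold which is Zariski dense in $Y$, then
$$\trdeg_\CC\ \CC(Y)(\s)\big|_W\ \geq\ \dim W+\dim\h^-\ .$$
\end{enumerate}
\end{theorem}

The generators in (1) are listed in Theorem \ref{thm:functional}. That statement needs no Hodge theory, so it also applies to cohomology with coefficients. It is the single-valued counterpart of the functional period theorem of Ayoub and Nori \cite{Ayoub}. Part (2) is deduced from the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}.

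Andr\'e's form of the period conjecture concerns varieties over arbitrary subfields of $\CC$ \cite[\S23.4]{Andre}. We prove its single-valued version with $\QQ$ replaced by a countable field which does not depend on the variety.

\begin{theorem}\label{thm:countable}
There is a countable real closed field $k_0\subset\RR$ with the following property. For every geometric family over $k_0$ with base $Y$ of positive dimension, and every point $y\in Y(\RR)$ which is generic over $k_0$,
$$\trdeg_{k_0}k_0\big(y,\s(y)\big)\ \geq\ 1+\dim\h^-\ .$$
\end{theorem}

Here `generic' means that $y$ lies on no proper subvariety defined over $k_0$. Every real variety, with its divisors, is either defined over $k_0$ or is the fiber of such a family at such a point. The model for Theorem \ref{thm:countable} is Kirby's theorem on Schanuel's conjecture \cite{Kirby}.

\subsection{Contents}
Section \ref{sect:involutions} collects three lemmas on involutions. Theorem \ref{thm:generators} is proved in \S\ref{sect:ideal}, and Theorem \ref{thm:riemann} and its corollary in \S\ref{sect:riemann}. Section \ref{sect:functional} treats functional relations. Section \ref{sect:transcendence} contains the Ax--Schanuel inequality and the proof of Theorem \ref{thm:countable}. In \S\ref{sect:examples} we discuss hypersurfaces, elliptic curves, multiple zeta values, and the algebraicity of volumes and of the Hodge decomposition.

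\section{Conjugacy classes of involutions}\label{sect:involutions}

An involution means an element whose square is $1$. Algebraic groups are linear and need not be connected. The tangent space argument below is classical; compare \cite{Richardson}.

Let $E$ be an algebraic group over $\CC$, let $H$ be a closed normal subgroup with Lie algebra $\h$, and let $\sigma\in E$ be an involution. Define a closed subscheme
$$Z=\{x\in\sigma H\ :\ x^2=1\}\ .$$

\begin{lemma}\label{lem:rigid}
The scheme $Z$ is smooth. It is a finite disjoint union of $H$-conjugacy classes, each open and closed. The tangent space at $x$ is $x\,\h^-$, where $\h^-=\{A\in\h: xAx=-A\}$.
\end{lemma}

\begin{proof}
For $A\in\h$ and $\varepsilon^2=0$, the square of $x(1+\varepsilon A)$ is $1+\varepsilon(xAx+A)$. This gives $T_xZ$. On the other hand,
$$(1+\varepsilon B)\,x\,(1-\varepsilon B)=x\big(1+\varepsilon(xBx-B)\big)\ ,$$
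and $B\mapsto xBx-B$ maps $\h$ onto $\h^-$. Thus the class $C$ of $x$, which is smooth and locally closed, has $T_xC=T_xZ$. It follows that the local ring of $Z$ at $x$ is regular of dimension $\dim C$, and hence equals that of $C$. So every class is an open subscheme. There are finitely many classes by quasi-compactness, and each is the complement of the others.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $U$ be a unipotent normal subgroup of an algebraic group $E$ over a field $k$ of characteristic zero. Two involutions in $E(k)$ with the same image in $E/U$ are conjugate under $U(k)$.
\end{lemma}

\begin{proof}
Call them $x$ and $x'$. Then $u=x'x$ lies in $U(k)$ and $xux=u^{-1}$. The element $v=\exp(\frac12\log u)$ satisfies $xvx=v^{-1}$. Therefore $vxv^{-1}=v^2x=x'$.
\end{proof}

\begin{lemma}\label{lem:traces}
Suppose that $E\subset\GL(V)$ and that $H$ is reductive. Two points $x,x'$ of $Z$ are $H$-conjugate provided that
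$$\tr(e\,x^{\otimes a})=\tr(e\,x'^{\,\otimes a})\qquad\text{for all } a\geq1 \text{ and } e\in\End_H(V^{\otimes a})\ .$$
If $E=H$, it is enough that all irreducible characters agree on $x$ and $x'$.
\end{lemma}

\begin{proof}
Since $x^2=1$ implies that $x$ is invertible, $Z$ is closed in $\End V$. By Lemma \ref{lem:rigid} the classes of $x$ and $x'$ are closed orbits of the reductive group $H$. If they are distinct, an invariant polynomial on $\End V$ separates them.

The map $e\mapsto\tr(e\,x^{\otimes a})$ is an equivariant surjection from $\End(V^{\otimes a})$ to the polynomials of degree $a$ in $x$. By reductivity it is also surjective on invariants. This proves the first assertion. If $E=H$, Schur's lemma shows that these invariant functions are linear combinations of irreducible characters.
\end{proof}

\section{The ideal of motivic relations}\label{sect:ideal}

This section applies to any Tannakian category over $\QQ$ with an exact tensor functor to $\mathcal{H}$. Fix $M$, and write $G$, $G^\B$, $T$, $S$ for the associated schemes.

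\subsection{The scheme of single-valued periods}
The map $g\mapsto cg$ identifies $G_\CC$ with $T_\CC$. Under it the morphism $p\mapsto p^{-1}F_\infty p$ becomes $g\mapsto g^{-1}\s g$. Its image is closed by Lemma \ref{lem:rigid}, and its source is reduced. Hence
\begin{equation}\label{eq:class}
S_\CC=\text{the conjugacy class of }\s\text{ in }G_\CC\ ,
\end{equation}
with its reduced structure. In particular $S$ is smooth of dimension $\dim\g^-$. The map $T\to S$ is a torsor under the centraliser $K(M)$ of $F_\infty$ in $G^\B$, as one checks over $\CC$; compare \cite[\S2.9]{BD}.

\subsection{Proof of Theorem \ref{thm:generators}}
Since $I_\M$ is the union of the $I(M)$, it suffices to treat $I(M)$. We may compare ideals after extending scalars to $\CC$. Identify $G_\CC$ with $G^\B_\CC$ by means of $c$, so that $\s=F_\infty$.

The value of $[N^\vee,\omega,f]$ at $g$ is $f(g^{-1}\omega)$. So the elements (S) define the scheme $Z=\{g=g^{-1}\}$. By Lemma \ref{lem:rigid} it is a finite disjoint union of reduced conjugacy classes. The elements (L) are constant on each class and vanish at $F_\infty$. Thus (S) and (L) together define a union of reduced classes which contains \eqref{eq:class}. It remains to show that an involution $g$ which satisfies (L) is conjugate to $F_\infty$.

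Characters are additive in exact sequences, so $\tau_N(g)=\tau_N(F_\infty)$ for every $N$ in $\langle M\rangle$. These are only the characters of representations defined over $\QQ$. A sum of squares recovers the others.

Let $\chi$ be an irreducible character of $G^\B_\CC$. It is the character of a representation $V$ over some finite Galois extension $L\subset\CC$ of $\QQ$. Put $t=\chi(F_\infty)\in\ZZ$ and
\begin{equation}\label{eq:psi}
\psi_\chi=\sum_{\gamma\in\mathrm{Gal}(L/\QQ)}(\chi^\gamma-t)^2\ .
\end{equation}
Viewed as representations over $\QQ$, the spaces $V$ and $V\otimes_LV$ have characters $\sum\chi^\gamma$ and $\sum(\chi^\gamma)^2$. Hence $\psi_\chi$ is an integer combination of the $\tau_N$, and $\psi_\chi(g)=\psi_\chi(F_\infty)$.

Since $F_\infty$ is a rational point of $G^\B$, we have $\chi^\gamma(F_\infty)=t$ for all $\gamma$. So $\psi_\chi(g)=0$. Each $\chi^\gamma(g)$ is the trace of an involution, and is therefore an integer. It follows that $\chi(g)=t$.

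By Lemma \ref{lem:traces}, the images of $g$ and $F_\infty$ in the quotient of $G_\CC$ by its unipotent radical are conjugate. By Lemma \ref{lem:unipotent}, so are $g$ and $F_\infty$. \qed

\begin{remark}
For a given $M$, one trace relation is enough. For each of the finitely many other classes of involutions, choose a character $\chi$ which distinguishes it from $F_\infty$. The sum of the corresponding $\psi_\chi$ is positive on all those classes. Together with (S) it generates $I(M)$.
\end{remark}

\begin{remark}
Let $N=H^1(E)$ for an elliptic curve $E$. Then $\s^\mm(\tau_N)=0$, although $F_\infty$ is not central in $G^\B(N)$. So the rationality of one single-valued motivic period does not force $F_\infty$ to be central. This is a counterexample to the second assertion of the proposition in \cite[\S2.9]{BD}. Its first assertion, which concerns the whole matrix, is not affected.
\end{remark}

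\section{Riemann's relations and the real Frobenius}\label{sect:riemann}

We use the following properties of $\M$.
\begin{itemize}
\item It has countably many isomorphism classes of objects.
\item The weight filtration is a filtration by subobjects.
\item Pure objects are semisimple, and each is a direct summand of a sum of Tate twists of primitive cohomology groups.
\item The polarisations $Q$ are morphisms.
\end{itemize}
For Nori motives see \cite{Arapura} and \cite[Chapter 10]{HMS}. The properties pass to the subcategory of $\mathcal{H}$ generated by their realisations, because a subobject of a polarised object has an orthogonal complement.

Consequently $R(M)=G(\gr^WM)$ is reductive, and the kernel $U(M)$ of $G(M)\to R(M)$ is the unipotent radical.

\subsection{Uniqueness up to conjugation}
The argument adapts Cartan's proof of the conjugacy of Cartan involutions. It is related to the theory of polarisations on Tannakian categories \cite[\S\S4--5]{DM}.

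We shall use the following observation twice. Let $h$ be a real tensor automorphism of the de Rham functor which preserves $F$ on pure objects and acts on $\QQ(-1)$ by $\lambda>0$. Then
\begin{equation}\label{eq:transport}
F^p\cap hgh^{-1}F^q=h(F^p\cap gF^q)\ ,\qquad Q(hx,hgx)=\lambda^rQ(x,gx)\ .
\end{equation}
So conjugation by $h$ preserves the conditions \eqref{eq:HR}.

\begin{proof}[Proof of Theorem \ref{thm:riemann}\,(1)]
Choose primitive cohomology groups $P_1,\ldots,P_m$ such that $\gr^WM$ lies in $\langle N\rangle$, where $N=\QQ(-1)\oplus P_1\oplus\cdots\oplus P_m$. We may replace $M$ by $M\oplus N$, so that $R=R(M)$ is $G(N)$. Let $g$ be a Riemann point. We first work in $R(\RR)$.

For a pure object $N'$ of $\langle N\rangle$ of weight $w$, the subspaces $F^p\cap gF^{w-p}$ form a grading of $N'_\dR\otimes\RR$ which splits $F$. Indeed, this holds for the $P_j$ and for $\QQ(-1)$, and it passes to tensor products, duals, sums and direct summands. The grading is functorial and compatible with tensor products. It therefore defines a tensor isomorphism between the functors $\omega_\dR\otimes\RR$ and $\gr_F\omega_\dR\otimes\RR$ on $\langle N\rangle$.

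The point $\s$ defines a second such isomorphism. The two differ by an element $u\in R(\RR)$ which carries the grading of $g$ to that of $\s$. It preserves $F$ and is the identity on $\gr_F$. In particular $u$ is unipotent, and lies in the identity component $R(\RR)^\circ$. By \eqref{eq:transport} we may replace $g$ by $ugu^{-1}$. We can thus assume that $g$ and $\s$ define the same decomposition $\bigoplus P^{p,q}$ of each $P=P_j$.

Both $g$ and $\s$ exchange $P^{p,q}$ and $P^{q,p}$. So $a=\s g$ preserves $P^{p,q}$. The form $Q$ is $(-1)^r$-symmetric, and the involutions $g$ and $\s$ multiply it by $(-1)^r$. It follows that the forms
$$b(x,y)=(-1)^pQ(x,\s y)\qquad\text{and}\qquad b(x,ay)=(-1)^pQ(x,gy)$$
on $P^{p,q}$ are symmetric. They are positive definite by \eqref{eq:HR}. Hence $a$ is diagonalisable with positive eigenvalues on every $P^{p,q}$. It is trivial on $\QQ(-1)$.

For real $t$, the eigenvalues of $a^t$ satisfy all the multiplicative relations that those of $a$ satisfy. So $a^t$ lies in the Zariski closure of the group generated by $a$, and hence in $R(\RR)^\circ$. From $\s a\s=a^{-1}$ we get $\s a^t\s=a^{-t}$. Therefore
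$$g=\s a=a^{-1/2}\,\s\,a^{1/2}\ .$$

Finally, $G(M)(\RR)^\circ\to R(\RR)^\circ$ is surjective. After conjugation, we may thus assume that $g$ and $\s$ have the same image in $R$. By Lemma \ref{lem:unipotent} they are then conjugate under the connected group $U(M)(\RR)$.
\end{proof}

\subsection{Deforming the single-valued map}
We now show that there are many Riemann points. They must satisfy \eqref{eq:HR} for all varieties at once, so the openness of each single condition is not sufficient.

\begin{proposition}\label{prop:open}
The images of the Riemann points contain a neighbourhood of $\s$ in the manifold $S(M)(\RR)$.
\end{proposition}

\begin{proof}
Write $\g(M)$, $\mathfrak{r}(M)$ and $\mathfrak{u}(M)$ for the real Lie algebras of $G(M)$, $R(M)$ and $U(M)$. The grading defined by $\s$ in the previous proof is a real cocharacter of $R(M)$. It gives a decomposition $\mathfrak{r}(M)=\bigoplus_j\mathfrak{r}^j$, where $\mathfrak{r}^j$ sends type $(p,q)$ to type $(p+j,q-j)$. Let $\mathfrak{p}(M)\subset\g(M)$ be the inverse image of $\bigoplus_{j\geq0}\mathfrak{r}^j$.

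Suppose that $M\in\langle M'\rangle$. The surjection $G(M')\to G(M)$ maps the unipotent radical onto the unipotent radical. The surjection $\mathfrak{r}(M')\to\mathfrak{r}(M)$ respects the gradings. Hence $\mathfrak{p}(M')\to\mathfrak{p}(M)$ is surjective.

Write $\M$ as the union of an increasing sequence $\langle M_i\rangle$ with $M_0=M$. Every $A\in\mathfrak{p}(M)$ lifts to a compatible sequence $A_i\in\mathfrak{p}(M_i)$. The exponentials of the $A_i$ define a point $h\in G_\M(\RR)$. It preserves $F$ on all pure objects and is positive on $\QQ(-1)$. By \eqref{eq:transport}, $h\s h^{-1}$ is a Riemann point. Its image in $G(M)$ is $e^A\s e^{-A}$.

It remains to see that $A\mapsto e^A\s e^{-A}$ is a submersion from $\mathfrak{p}(M)$ to $S(M)(\RR)$ at $0$. Let $\theta$ denote conjugation by $\s$. It exchanges $\mathfrak{r}^j$ and $\mathfrak{r}^{-j}$, so $\mathfrak{p}(M)+\theta\,\mathfrak{p}(M)=\g(M)$. Since $(\theta-1)\theta=-(\theta-1)$, we obtain
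$$(\theta-1)\,\mathfrak{p}(M)=(\theta-1)\,\g(M)\ .$$
After translation by $\s$, the left side is the image of the differential. The right side is the whole tangent space, by Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riemann}\,(2)]
By part (1), every Riemann point maps into $S^\circ(M)(\RR)$. The scheme $S^\circ(M)$ is smooth and connected, hence irreducible. So every nonempty open subset of $S^\circ(M)(\RR)$ is Zariski dense in it. Now apply Proposition \ref{prop:open}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
The hypothesis says that $c$ lies over the generic point of a component of $T(M)$. The map $T(M)\to S(M)$ is smooth, so $\s$ lies over the generic point of $S^\circ(M)$. The assertions now follow from Theorem \ref{thm:generators} and Theorem \ref{thm:riemann}\,(2).
\end{proof}

\section{Functional relations}\label{sect:functional}

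\subsection{Real families}\label{par:families}
Let $Y$ be a smooth, affine, geometrically connected variety over $\RR$. Let $V$ be a free $\Or_Y$-module with a fixed basis and an integrable connection $\nabla$ with regular singularities. Write $\VV$ for its local system of horizontal sections on $Y(\CC)$, and $\iota$ for complex conjugation on $Y(\CC)$.

\begin{definition}
A \emph{real family} consists of such data together with a $\CC$-linear isomorphism $F_\infty:\iota^*\VV\to\VV$ satisfying $F_\infty\circ\iota^*F_\infty=1$. For $y\in Y(\RR)$, let $\s(y)$ be the matrix of $F_\infty$ on $\VV_y=V_y\otimes\CC$.
\end{definition}

The function $\s$ is a horizontal section of $\End V$ along $Y(\RR)$. In particular it is real analytic. Let $H\subset\GL(\VV_y)$ be the Zariski closure of the monodromy group at a real point $y$. Conjugation by $\s(y)$ takes the monodromy along a loop to the monodromy along the conjugate loop. So $\s(y)$ normalises $H$. This defines $\h^-$, whose dimension depends only on the component of $Y(\RR)$ containing $y$.

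\begin{example}
Let $k\subset\RR$, and let $Y$ be defined over $k$. Let $X\to Y$ be smooth and projective over $k$. Let $A,B$ be divisors with no common component whose union is a relative simple normal crossing divisor. Suppose that
$$V=H^r_\dR\big((X\smallsetminus A,\,B\smallsetminus A)/Y\big)$$
is free, with a basis defined over $k$. The Gauss--Manin connection and complex conjugation on $X(\CC)$ make it a real family. The matrix $\s(y)$ is the single-valued period matrix of the fiber at $y$.

A finite direct sum of such families is called a \emph{geometric family over $k$}. It underlies an admissible variation of graded-polarisable integral mixed Hodge structures. These are the families meant in Theorems \ref{thm:families} and \ref{thm:countable}.
\end{example}

\begin{example}\label{ex:complex}
Start from a family over a complex base $Y'$, with monodromy group $H'$. Let $Y$ be the restriction of scalars of $Y'$ to $\RR$, so that $Y(\RR)=Y'(\CC)$ and $Y_\CC=Y'\times\overline{Y'}$. Pull the family back to $Y_\CC$ and regard it as a family over $Y$.

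Then $\s$ is block antidiagonal. Its two blocks are $\overline{\Pi}^{-1}\Pi$ and its inverse, where $\Pi$ is the period matrix on $Y'$. Here $H\cong H'\times H'$ and $\s$ exchanges the factors. So $\dim\h^-=\dim H'$.
\end{example}

\subsection{Generators}
Fix a component $\Omega$ of $Y(\RR)$ and a point $y\in\Omega$. Put $\sigma=\s(y)$. Let $\x$ be a square matrix of indeterminates and $\A=\CC[Y][\x]$. Let $J\subset\A$ be the ideal of polynomials which vanish identically on $\Omega$ when $\s$ is substituted for $\x$.

By the Riemann--Hilbert correspondence \cite{Deligne}, the fiber at $y$ identifies the tensor category generated by $V_\CC$ with the representations of $H$. Let $L$ be a subconnection of a finite direct sum of tensor powers $V_\CC^{\otimes a}$, with $a\geq0$. Since $\sigma$ normalises $H$, the subspace $\sigma L_y$ is the fiber of another subconnection $L^\sigma$.

Let $\gr V$ be the graded connection for the socle filtration of $V_\CC$. It is semisimple, and each step $L$ of this filtration satisfies $L^\sigma=L$.

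\begin{theorem}\label{thm:functional}
For every real family, the ideal $J$ is generated by the following equations:
\begin{enumerate}[(a)]
\item $\x^2=1$;
\item $\x L\subset L^\sigma$, for all $L$ as above;
\item $\tr\big(e\,(\gr\x)^{\otimes a}\big)=\tr\big(e_y\,(\gr\sigma)^{\otimes a}\big)$, for all $a\geq1$ and all horizontal endomorphisms $e$ of $(\gr V)^{\otimes a}$.
\end{enumerate}
The entries of $\s$ on $\Omega$ have transcendence degree $\dim\h^-$ over $\CC(Y)$.
\end{theorem}

In (c), the endomorphism $\gr\x$ is well defined modulo the equations (b).

\begin{proof}
Give $\A$ the connection for which $\x$ is a horizontal endomorphism of $V\otimes\A$. It preserves the degree in $\x$, so $\A$ is a union of connections of finite rank. A horizontal coherent submodule of a connection is a subbundle. Therefore the fiber at $y$ is exact and faithful on such unions. In particular, two nested horizontal ideals of $\A$ are equal as soon as their fibers in $\A_y=\CC[\x]$ are equal.

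The ideal $J$ is horizontal, because a relation on $\Omega$ can be differentiated along any real vector field and $\nabla\s=0$.

Let $J'$ be the ideal generated by (a), (b) and (c). It is horizontal too. Indeed, (a) and (b) express the vanishing of horizontal maps, and modulo (b) the traces in (c) have derivative zero. These equations hold for $\s$ at $y$. Since $\s$ is horizontal and $\Omega$ is connected, they hold on all of $\Omega$. So $J'\subset J$.

Let $C$ be the $H$-conjugacy class of $\sigma$, and $I(C)\subset\CC[\x]$ its ideal. The fiber $J_y$ is stable under monodromy, hence under $H$, and its elements vanish at $\sigma$. Thus
\begin{equation}\label{eq:sandwich}
J'_y\subset J_y\subset I(C)\ .
\end{equation}
We show that $J'_y=I(C)$.

By Chevalley's theorem, $H$ is the stabiliser of the space of polynomials of degree at most $d$ on $\End\VV_y$ which vanish on $H$, for $d$ large. This space embeds in a finite sum of tensor powers of $\VV_y$. The stabiliser is reduced, since we are in characteristic zero. Hence (a) and (b) define at $y$ the scheme
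$$Z=\{x\in\sigma H:x^2=1\}\ .$$
Apply Lemma \ref{lem:rigid} to the group $E$ generated by $H$ and $\sigma$. It shows that $Z$ is a finite disjoint union of reduced classes. The functions in (c) are constant on each class.

Suppose that $x\in Z$ satisfies (c). The kernel $U$ of $E\to\GL(\gr\VV_y)$ is unipotent, hence connected and contained in $H$. The group $H/U$ has a faithful semisimple representation, so it is reductive. By Lemma \ref{lem:traces}, $\gr x$ and $\gr\sigma$ are conjugate under $H/U$. By Lemma \ref{lem:unipotent}, $x$ lies in $C$.

This proves $J'_y=I(C)$, and \eqref{eq:sandwich} gives $J'=J$.

Finally, $\A/J$ is a domain containing $\CC[Y]$, because it is a ring of analytic functions on the connected, Zariski dense set $\Omega$. The image in $\A/J$ of the polynomials of degree at most $d$ is a vector bundle on $Y_\CC$. So the generic fiber of $\A/J$ has the same Hilbert function as $C$. Its dimension is therefore $\dim C=\dim\h^-$.
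\end{proof}

This proves Theorem \ref{thm:families}\,(1).

\section{Transcendence of single-valued periods}\label{sect:transcendence}

\subsection{The Ax--Schanuel inequality}
Consider a geometric family and a point $y\in Y(\RR)$. Parallel transport to $y$ defines a multivalued section $\Pi$ of the algebraic bundle $\mathrm{Isom}(V_\CC,\VV_y)$ over $Y_\CC$. Let $\Sigma$ be its image, and $\mathcal{T}$ the Zariski closure of $\Sigma$. We use the following result.

\begin{theorem}[Bakker--Tsimerman {\cite[\S1.2]{BT}}]\label{thm:BT}
For an admissible variation of graded-polarisable integral mixed Hodge structures, $\mathcal{T}$ is an $H$-torsor over $Y_\CC$. Let $Z\subset\mathcal{T}$ be an algebraic subvariety, and let $D$ be an analytic component of $Z\cap\Sigma$. If $\dim Z-\dim D<\dim H$, then the projection of $D$ is contained in a proper weak Mumford--Tate subvariety of $Y_\CC$. In particular it is not Zariski dense.
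\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:families}\,(2)]
Choose $y\in W$. Near $y$, the manifold $W$ has a complexification $W_\CC\subset Y(\CC)$, of complex dimension $\dim W$. An analytic function on $W$ vanishes if it vanishes near $y$. So the algebraic relations on $W$ and on the germ $W_\CC$ are the same. In particular $W_\CC$ is Zariski dense.

Take the branch of $\Pi$ with $\Pi(y)=1$, and let $Z\subset\mathcal{T}$ be the Zariski closure of $\Pi(W_\CC)$. Apply Theorem \ref{thm:BT} to a component of $Z\cap\Sigma$ containing $\Pi(W_\CC)$. It gives
$$\dim Z\geq\dim W+\dim H\ .$$

Since $\s$ is horizontal, we have $\s=\Pi^{-1}\s(y)\,\Pi$ near $y$. Consider the morphism over $Y_\CC$
$$q:\mathcal{T}\longrightarrow\End V_\CC\ ,\qquad p\mapsto p^{-1}\s(y)\,p\ .$$
The closure of $q(Z)$ is the Zariski closure of the graph of $\s|_W$. Each nonempty fiber of $q$ is a torsor under the centraliser of $\s(y)$ in $H$, which has dimension $\dim H-\dim\h^-$. Hence $\dim q(Z)\geq\dim W+\dim\h^-$.
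\end{proof}

\subsection{A countable field of constants}\label{par:k0}
Let $k\subset\RR$ be countable. For a geometric family over $k$, let $k[Y][\s]$ denote the ring of real analytic functions on $Y(\RR)$ generated by $k[Y]$ and the entries of $\s$. Given elements $f_1,\ldots,f_r,u,v$ of this ring, with $r\geq0$, consider the real analytic manifold
\begin{equation}\label{eq:manifold}
\{z\in Y(\RR)\ :\ f_1=\cdots=f_r=0\ ,\ df_1\wedge\cdots\wedge df_r\neq0\ ,\ v\neq0\}\ .
\end{equation}
It has countably many connected components. On each component where $u/v$ is constant, record its value. Up to isomorphism there are countably many choices of all these data.

Let $k^+$ be the real closure in $\RR$ of the field generated over $k$ by all the recorded values. It is countable. Define $k_0$ as the union of the sequence
$$\QQ\subset\QQ^+\subset\QQ^{++}\subset\cdots\ .$$
Any finite set of data over $k_0$ descends to some member of this sequence. So $k_0$ is countable and real closed, and $k_0^+=k_0$.

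\subsection{Proof of Theorem \ref{thm:countable}}
We deform $y$ along a submanifold on which all its relations persist. The first step follows an argument of Wilkie \cite{Wilkie}.

Let $n=\dim Y$. Shrinking $Y$ over $k_0$ does not change $H$, and does not remove the generic point $y$. So we may assume that $Y$ has \'etale coordinates $t_1,\ldots,t_n$ over $k_0$. The ring $\Lambda=k_0[Y][\s]$ is stable under the $\partial/\partial t_i$, because $\nabla\s=0$ and the connection is defined over $k_0$.

Let $\mathfrak{q}\subset\Lambda$ be the prime ideal of functions vanishing at $y$. The field of the theorem is $K=\mathrm{Frac}(\Lambda/\mathfrak{q})$.

\medskip

\emph{Step 1: the relations at $y$ hold on a submanifold.}
Choose $f_1,\ldots,f_r\in\mathfrak{q}$ whose differentials at $y$ form a basis of the real span of $\{d_yf:f\in\mathfrak{q}\}$. After reordering the coordinates, the Jacobian determinant $\Delta=\partial(f_1,\ldots,f_r)/\partial(t_1,\ldots,t_r)$ is nonzero at $y$. Let $W$ be the connected component containing $y$ of
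$$\{f_1=\cdots=f_r=0\ ,\ \Delta\neq0\}\subset Y(\RR)\ .$$
It is a real analytic manifold of dimension $n-r$.

For $r<j\leq n$ define a derivation of $\Lambda$ by
$$D_j(u)=\frac{\partial(f_1,\ldots,f_r,u)}{\partial(t_1,\ldots,t_r,t_j)}\ .$$
These derivations annihilate the $f_i$, and $D_j(t_l)=\delta_{jl}\Delta$ for $l>r$. So they are tangent to $W$ and span its tangent bundle.

If $u\in\mathfrak{q}$, then $d_yu$ is a combination of the $d_yf_i$, so $D_j(u)$ vanishes at $y$. Thus $D_j\mathfrak{q}\subset\mathfrak{q}$. All iterated derivatives of $u$ along $W$ therefore vanish at $y$, and $u|_W=0$ by analyticity. Hence $\mathfrak{q}$ is exactly the kernel of restriction to $W$.

This embeds $K$, compatibly with the $D_j$, in the fraction field $\mathcal{K}$ of the ring of complex-valued analytic functions on $W$.

\medskip

\emph{Step 2: the constants of $K$ are $k_0$.}
Let $u/v\in K$, with $u,v\in\Lambda$ and $v(y)\neq0$, be annihilated by all the $D_j$. Then $u/v$ is constant on $W$ near $y$. So it is constant on the component of \eqref{eq:manifold} containing $y$. Its value belongs to $k_0^+=k_0$.

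In particular $r<n$. Otherwise $K$ would equal $k_0$, whereas it contains $k_0(Y)$.

\medskip

\emph{Step 3: $K$ and $\CC$ are linearly disjoint over $k_0$ in $\mathcal{K}$.}
Suppose not. Take a shortest relation $\sum_i\lambda_iu_i=0$ in which the $\lambda_i\in\CC$ are linearly independent over $k_0$ and the $u_i\in K$ are nonzero. We may assume that $u_1=1$. Applying $D_j$ gives a shorter relation, so $D_ju_i=0$ for all $i$ and $j$. By Step 2 the $u_i$ lie in $k_0$. This contradicts the independence of the $\lambda_i$.

\medskip

By Step 3, the ring $\CC[Y]=k_0[Y]\otimes_{k_0}\CC$ embeds in $\mathcal{K}$, so $W$ is Zariski dense in $Y$. The same step shows that $\trdeg_{k_0}K$ equals the transcendence degree over $\CC$ of $\CC(Y)(\s)|_W$. Theorem \ref{thm:families}\,(2) now gives
$$\trdeg_{k_0}K\ \geq\ n-r+\dim\h^-\ \geq\ 1+\dim\h^-\ .$$
This completes the proof. \qed

\section{Some examples}\label{sect:examples}

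\subsection{Real surfaces in projective space}
Consider smooth surfaces $X_y\subset\mathbb{P}^3$ of degree $d\geq4$. Let $Y$ be an affine open subset of the space of equations, defined over $\QQ$, on which the primitive cohomology $V$ is free. Let $b$ be the rank of $V$, and $Q$ the matrix of the intersection form. The group $H$ is the full orthogonal group \cite{Beauville}.

On a component $\Omega$ of $Y(\RR)$, the Euler characteristic $\chi$ of $X_y(\RR)$ is constant. We claim that the ideal $J$ is generated by
\begin{equation}\label{eq:surfaces}
\x^2=1\ ,\qquad {}^t\x\,Q\,\x=Q\ ,\qquad\tr\x=\chi-1\ .
\end{equation}
The last equation holds for $\s$ by the Lefschetz formula. The equations generate a horizontal ideal. Involutions in a complex orthogonal group are classified by their trace, so by Lemma \ref{lem:rigid} the fiber of this ideal is $I(C)$. The claim then follows from \eqref{eq:sandwich}.

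The single-valued periods thus have transcendence degree
$$\tfrac14\big(b^2-(\chi-1)^2\big)$$
over $\CC(Y)$. This depends on the topology of the real locus. For quartics without real points it is $110$.

The equations \eqref{eq:surfaces} have rational coefficients. So for $y$ outside a countable union of proper analytic subsets of $\Omega$, they generate all relations over $\QQ$ between $y$ and the numbers $\s(y)$.

\subsection{Elliptic curves}
For a non-isotrivial family of elliptic curves over a real base, $\h=\mathfrak{sl}_2$. The equations $\tr\x=0$ and $\det\x=-1$ generate all functional relations, and the transcendence degree is $2$.

Over a complex base the transcendence degree is $3$, by Example \ref{ex:complex}. The only relation between the four entries of $\overline{\Pi}^{-1}\Pi$ is then the one given by its determinant. These entries are computed in \cite[\S6.2]{BD} in terms of the area of the period lattice and the non-holomorphic Eisenstein series of weight two.

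Apply Theorem \ref{thm:countable} to the Legendre family. Let $\lambda\in\CC$ have real and imaginary parts which are algebraically independent over $k_0$. Then $\lambda$, $\overline\lambda$ and the single-valued periods of $y^2=x(x-1)(x-\lambda)$ generate a field of transcendence degree at least $4$ over $k_0$.

\subsection{Multiple zeta values}
One can ask whether a period of $M$ becomes single-valued when more motives are allowed. The next proposition limits this.

\begin{proposition}
Let $M\in\langle M'\rangle$, and let $\xi\in\Or(T(M))$ belong to $\s^\mm\Or(G(M'))$. Then $\xi$ is invariant under the identity component of $K(M)$. If $K(M)$ is connected, then $\xi\in\s^\mm\Or(G(M))$.
\end{proposition}

\begin{proof}
Since $T(M)\to S(M)$ is a torsor, we have $\s^\mm\Or(G(M))=\Or(T(M))^{K(M)}$, and likewise for $M'$. The surjection between the Lie algebras of $G^\B(M')$ and $G^\B(M)$ remains surjective on $F_\infty$-invariants. So the identity component of $K(M')$ maps onto that of $K(M)$.
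\end{proof}

Work in $\mathcal{H}$, and let $M$ be a mixed Tate motive over $\ZZ$ having $\QQ(-1)$ as a summand. By Lemma \ref{lem:unipotent}, $F_\infty$ is the element $-1$ of a Levi factor $\GG_m$. Its centraliser is the semidirect product of this $\GG_m$ with a unipotent group, and is connected.

With Brown's description of the single-valued periods of such motives \cite{BrownSV}, this has two consequences. A motivic multiple zeta value which is a single-valued motivic period of any variety whatsoever is a single-valued motivic multiple zeta value. Also, no nonconstant Laurent polynomial in the motivic period $\LL^\mm$ lifting $2\pi i$ is a single-valued motivic period, since $\GG_m$ rescales $\LL^\mm$.

\subsection{Volumes and the Hodge decomposition}
The last two statements are conditional. For elliptic curves, the second is a question of Katz \cite{Katz}. It is closely related to the algebraicity of coefficients of harmonic Maass forms \cite{BOR,Fonseca}.

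\begin{corollary}
Let $X$ be smooth and projective over a number field $k\subset\CC$. Let $M=H^r(X)$, with $X$ regarded as a variety over $\QQ$. Suppose that $M$ satisfies the period conjecture.
\begin{enumerate}
\item If $k=\QQ$, $r=\dim X\geq1$, and $\omega\neq0$ is a regular $r$-form defined over $\QQ$, then $\pi^{-r}\int_{X(\CC)}\omega\wedge\overline\omega$ is transcendental.
\item If the Hodge decomposition of $H^r_\dR(X)\otimes_k\CC$ is defined over $\overline\QQ$, then the Mumford--Tate group of this Hodge structure is commutative.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G^\circ$ be the identity component of $G(M)$. Let $\mu$ be its cocharacter acting by $t^p$ on $M^{p,q}$. By the proof of Corollary \ref{cor:numbers}, an equation over $\overline\QQ$ which is satisfied by $\s$ is satisfied by all its $G^\circ(\CC)$-conjugates.

(1) The number in question is a nonzero algebraic multiple of $Q(\omega,\s\omega)$, which is nonzero by \eqref{eq:HR}. We have
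$$Q\big(\omega,\mu(t)^{-1}\s\,\mu(t)\,\omega\big)=t^r\,Q(\omega,\s\omega)\ .$$
This is not constant in $t$, so $Q(\omega,\s\omega)$ is not algebraic.

(2) The space $N=H^r_\dR(X)\otimes_k\CC$ is a summand of $M_\dR\otimes\CC$. It is cut out by an idempotent of $H^0(X)$, so it is stable under $G^\circ$. By hypothesis, the inclusions $\s N^{p,q}\subset F^q$ are equations over $\overline\QQ$ for $\s$. Differentiating along the conjugacy class gives
$$(A\s-\s A)\,N^{p,q}\subset F^q\qquad\text{for all }A\in\mathrm{Lie}\,G^\circ_\CC\ .$$

Take $A$ of type $(j,-j)$ with $j>0$, and $x\in N^{p,q}$. Then $A\s x$ lies in $F^q$, whereas $\s Ax$ has type $(q-j,p+j)$. Hence $Ax=0$.

The image of $G^\circ$ in $\GL(N)$ is reductive, so the weights of $\mu$ on its Lie algebra are symmetric about zero. We have just shown that none is positive. Thus $\mu$ is central in this image, which contains the Mumford--Tate group. The center of the Mumford--Tate group is then a $\QQ$-subgroup containing $\mu$, and so it is the whole group.
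\end{proof}

\begin{thebibliography}{BOR08}

\bibitem[AF22]{AF}
G.~Ancona and D.~Fr\u{a}\c{t}il\u{a}.
\newblock Algebraic classes in mixed characteristic and Andr\'e's $p$-adic periods.
\newblock arXiv:2207.09213.

\bibitem[And04]{Andre}
Y.~Andr\'e.
\newblock {\em Une introduction aux motifs}, volume 17 of {\em Panoramas et Synth\`eses}.
\newblock Soci\'et\'e Math\'ematique de France, 2004.

\bibitem[Ara13]{Arapura}
D.~Arapura.
\newblock An abelian category of motivic sheaves.
\newblock {\em Adv. Math.}, 233:135--195, 2013.

\bibitem[Ayo15]{Ayoub}
J.~Ayoub.
\newblock Une version relative de la conjecture des p\'eriodes de Kontsevich--Zagier.
\newblock {\em Ann. of Math. (2)}, 181:905--992, 2015.

\bibitem[BT25]{BT}
B.~Bakker and J.~Tsimerman.
\newblock Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture.
\newblock {\em Forum Math. Sigma}, 13, 2025. arXiv:2208.05182.

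\bibitem[Bea86]{Beauville}
A.~Beauville.
\newblock Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes.
\newblock In {\em Complex analysis and algebraic geometry}, volume 1194 of {\em Lecture Notes in Math.}, pages 8--18. Springer, 1986.

\bibitem[Bro14]{BrownSV}
F.~Brown.
\newblock Single-valued motivic periods and multiple zeta values.
\newblock {\em Forum Math. Sigma}, 2:e25, 2014.

\bibitem[BD21a]{BD}
F.~Brown and C.~Dupont.
\newblock Single-valued integration and double copy.
\newblock {\em J. Reine Angew. Math.}, 775:145--196, 2021. References are to arXiv:1810.07682.

\bibitem[BD21b]{BD2}
F.~Brown and C.~Dupont.
\newblock Single-valued integration and superstring amplitudes in genus zero.
\newblock {\em Comm. Math. Phys.}, 382:815--874, 2021.

\bibitem[BOR08]{BOR}
J.~H. Bruinier, K.~Ono, and R.~C. Rhoades.
\newblock Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues.
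\newblock {\em Math. Ann.}, 342:673--693, 2008.

\bibitem[Del70]{Deligne}
P.~Deligne.
\newblock {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, volume 163 of {\em Lecture Notes in Math.}
\newblock Springer, 1970.

\bibitem[DM82]{DM}
P.~Deligne and J.~S. Milne.
\newblock Tannakian categories.
\newblock In {\em Hodge cycles, motives, and Shimura varieties}, volume 900 of {\em Lecture Notes in Math.}, pages 101--228. Springer, 1982.

\bibitem[Fon20]{Fonseca}
T.~J. Fonseca.
\newblock On coefficients of Poincar\'e series and single-valued periods of modular forms.
\newblock {\em Res. Math. Sci.}, 7, 2020. arXiv:1912.02277.

\bibitem[HMS17]{HMS}
A.~Huber and S.~M\"uller-Stach.
\newblock {\em Periods and Nori motives}.
\newblock Springer, 2017.

\bibitem[Kat76]{Katz}
N.~M. Katz.
\newblock $p$-adic interpolation of real analytic Eisenstein series.
\newblock {\em Ann. of Math. (2)}, 104:459--571, 1976.

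\bibitem[Kir10]{Kirby}
J.~Kirby.
\newblock Exponential algebraicity in exponential fields.
\newblock {\em Bull. Lond. Math. Soc.}, 42:879--890, 2010.

\bibitem[Ope26]{OpenAI}
OpenAI.
\newblock Monodromy and algebraic relations among periods.
\newblock Preprint, December 11, 2026.

\bibitem[Ric67]{Richardson}
R.~W. Richardson.
\newblock Conjugacy classes in Lie algebras and algebraic groups.
\newblock {\em Ann. of Math. (2)}, 86:1--15, 1967.

\bibitem[Wil96]{Wilkie}
A.~J. Wilkie.
\newblock Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function.
\newblock {\em J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\bibitem[Xia26]{Xiang}
L.~Xiang.
\newblock Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values.
\newblock arXiv:2612.21001.

\end{thebibliography}

\end{document}
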